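\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{disctheorem}{Disc theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\sK}{\mathsf K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\partialtop}{\partial_{\mathrm{top}}}

\title{On digging Lakes of Wada}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pankka and Wu that, in dimensions $n\ge3$, Lakes of Wada can be both John domains and quasiconformal balls or collars. In $\bS^n$, the distortion does not depend on the number of lakes.
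\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A continuum $X$ in a connected manifold is a \emph{Wada continuum} if its complement has at least three components and $X$ is the topological boundary of each of them. The components are then called \emph{Lakes of Wada}. Planar examples go back to Brouwer \cite{Brouwer} and to Wada, whose construction was published by Yoneyama \cite{Yoneyama}. For an early example in space, see Luba\'nski \cite{Lubanski}.

Pankka and Wu \cite{PW} recently showed that Lakes of Wada in $\bS^2$ are never John domains, whereas in higher dimensions they can be John domains and quasiconformal balls at the same time. The purpose of this article is to give a short proof of their existence theorems.

\begin{theorem}[Lakes of Wada]\label{thm:sphere}
Let $n\ge3$ and $m\ge3$. There is a Wada continuum in $\bS^n$ with exactly $m$ lakes, such that every lake is a John domain and is $\sK$-quasiconformal to the unit ball of $\R^n$. The constant $\sK$ depends only on $n$.
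\end{theorem}

In the next statement, $\partial M$ and $\interior M$ are the manifold boundary and interior of $M$, and $\partialtop$ is the topological boundary in $M$.

\begin{theorem}\label{thm:manifold}
Let $n\ge3$ and $m\ge2$, and let $M$ be a compact connected Riemannian $n$-manifold with boundary components $\Sigma_0,\ldots,\Sigma_{m-1}$. There are a constant $\sK=\sK(n,M)$ and a continuum $X\subset\interior M$ such that $M\setminus X$ has exactly $m$ components $\Omega_0,\ldots,\Omega_{m-1}$ and, for each $i$,
\begin{enumerate}
\item $\partialtop\Omega_i=X$ and $\Omega_i\cap\partial M=\Sigma_i$;
\item $\Omega_i$ is a John domain in $M$ and is $\sK$-quasiconformal to $\Sigma_i\times[0,1)$.
\end{enumerate}
\end{theorem}

Both theorems are due to Pankka and Wu \cite[Theorems 1.1, 1.2 and 8.1]{PW}, except that the independence of $\sK$ from $m$ in Theorem \ref{thm:sphere} is not stated there.

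We use the following definitions. A homeomorphism $f$ between Riemannian $n$-manifolds is \emph{$\sK$-quasiconformal} if it is in $W^{1,n}_{\mathrm{loc}}$ and $\|Df\|^n\le\sK|J_f|$ almost everywhere; the absolute value allows for non-orientable manifolds. If the manifolds have boundary, we require, as in \cite{PW}, that $f$ extend quasiconformally to open manifolds containing them. A domain $\Omega\subsetneq M$ is a \emph{John domain} if there is $C\ge1$ such that any $a,b\in\Omega$ are the ends of a rectifiable path $\gamma$ in $\Omega$ with
\begin{equation}\label{eq:John}
\min\{\ell(\gamma(a,x)),\ell(\gamma(x,b))\}\le C\dist(x,M\setminus\Omega)\quad\text{for all }x\in\gamma.
\end{equation}
Here $\gamma(a,x)$ is the subpath from $a$ to $x$, and $\ell$ is length.

Our construction is modelled on Wada's own, in which the lakes take turns to dig ever narrower canals into an island; see Chen \cite{Chen} for a quantitative planar version. From \cite{PW} we take the use of triadically refined cubical structures and of spanning trees of bounded size, and the way to obtain the John property by passing from each scale to a larger one. We also use the known principle that distortion does not accumulate along a tree of pieces if the map on each piece is a similarity where the next pieces are attached. It underlies the tunnel contraction in \cite{DP,PW}; compare also the tree-like quasiconformal balls of V\"ais\"al\"a \cite{Vaisala} and Heinonen \cite{Heinonen}. No result from these papers is used. The two theorems we quote are the existence of smooth triangulations and the disc theorem of differential topology.

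\subsubsection*{Outline of the proof}
In \cite{PW} the lakes fill the manifold, up to an $(n-1)$-complex, at every stage. A lake can then advance only by denting the others. Much of the work there goes into routing $m$ canal systems past one another and into flattening the dents of all generations.

We keep dry land between the lakes, so that no lake ever loses a point. On day $k$ the land is a union of cubes of side $3^{-k}$, and only one lake digs. It takes from each land cube the central subcube and some of the $2n$ subcubes next to it. For $n=3$, what remains of the cube contains the first stage of the Menger sponge, and for every $n\ge3$ it is connected. Hence no routing is needed: when the same lake has its next turn, it can reach all the land in this cube without leaving the cube.

Each lake is thus a tree of star-shaped pieces of finitely many shapes. We map every piece onto a frustum and stand it on top of the frustum of its parent. The stack is the region under the graph of a $1$-Lipschitz function, which a single vertical stretch flattens. This defines the quasiconformal map directly, without a limit of mappings.

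\subsubsection*{Organization of the article}
Section \ref{sec:cubes} introduces the cubical structure and the pieces, called rooms. The lakes are dug in Section \ref{sec:evolution} and flattened in Section \ref{sec:frusta}. In Section \ref{sec:Wada} we verify the John condition and conclude.

\section{Cubical structures and rooms}\label{sec:cubes}

A map is \emph{$L$-quasisimilar} if it becomes $L$-bilipschitz when the target metric is multiplied by a suitable constant. We say that a homeomorphism is \emph{$L$-controlled} if it is locally bilipschitz and almost every point has a neighborhood on which it is $L$-quasisimilar. Between Riemannian $n$-manifolds without boundary, such a map and its inverse are $L^{2n}$-quasiconformal. Controlled maps and John domains are preserved, quantitatively, by quasisimilar changes of metric. We may therefore work in a cubical model.

\subsection{Ponds and land}
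We prove the two theorems together. In both cases $M$ will be a finite union of unit $n$-cubes of the integer lattice of some Euclidean space, equipped with its length metric. It will contain $m$ open sets $P_0,\ldots,P_{m-1}$ with disjoint closures, called \emph{ponds}.

\subsubsection*{The sphere}
For Theorem \ref{thm:sphere}, let $M$ be the boundary of $[0,2m+1]^{n+1}$. Radial projection from the center is an $L(n)$-quasisimilar map of $M$ onto $\bS^n$. As ponds we take $m$ open unit cubes whose closures are disjoint and lie in the interior of one facet. We write them as $P_i=Y_i\times(0,1)$, where $Y_i=(0,1)^{n-1}$.

\subsubsection*{Manifolds with boundary}
For Theorem \ref{thm:manifold}, fix disjoint smooth collars $\Sigma_i\times[0,1]\subset M$ with $\Sigma_i=\Sigma_i\times\{0\}$. Put $Y_i=\Sigma_i$ and $P_i=Y_i\times[0,1)$. Then $M_0=M\setminus\bigcup_iP_i$ is a compact connected smooth manifold with boundary. By the triangulation theorem \cite{Whitehead}, \cite[Theorem 10.6]{Munkres}, there are a finite simplicial complex $T$ and a homeomorphism $|T|\to M_0$ which is a smooth embedding on each closed simplex.

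We pass to cubes in the standard way; cf.\ \cite{SS}. Let $V$ be the vertex set of $T$, and realize $T$ in $\R^V$ with its vertices at the basis vectors. The map $x\mapsto x/|x|_\infty$ is bilipschitz on $|T|$. It takes the simplex with vertex set $S$ onto the union of the unit cubes $\{x\in[0,1]^S\colon x_v=1\}$, $v\in S$. This gives a homeomorphism $\psi$ of $M_0$ onto a union of lattice $n$-cubes in $\R^V=\R^V\times\{0\}$, which takes $\partial M_0$ onto a union of $(n-1)$-cubes. Extend it to the collars by $(y,t)\mapsto(\psi(y,1),1-t)\in\R^V\times\R$. A homeomorphism between length spaces is bilipschitz if it is so on each member of a finite closed cover. Hence $\psi$ is bilipschitz, and we identify $M$ with $\psi(M)$.

\medskip

In either case, a \emph{cube of level $k$} is one of the closed $n$-cubes of side $3^{-k}$ obtained by triadic subdivision of the unit cubes of $M$. A \emph{face} always has dimension $n-1$. A face not contained in $\partial M$ belongs to exactly two cubes of its level, which are then \emph{adjacent}. A family $\cF$ of cubes of one level is \emph{connected} if its adjacency graph is connected, and $|\cF|$ denotes its union.

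The \emph{initial land} $\cL_0$ is the family of unit cubes with $|\cL_0|=M\setminus\bigcup_iP_i$. It is connected, because a connected $n$-manifold is not separated by its $(n-2)$-skeleton. For each $i$, we fix a face of a cube of $\cL_0$ which lies in $\overline{Y_i}\times\{1\}$, and call it the \emph{gate} of $P_i$.

\subsection{Rooms}
Identify a cube $Q$ of level $k$ with $[-3,3]^n$ by a similarity. Its \emph{subcubes} are the cubes
\[
q_v=2v+[-1,1]^n,\qquad v\in\{-1,0,1\}^n,
\]
of level $k+1$. We call $q_v$ an \emph{arm} if $v$ has exactly one nonzero entry, and a \emph{corner} if $v$ has no zero entry. There is one arm at each face of $Q$.

\begin{definition}
A \emph{room} (of level $k$) in $Q$ is the union $R$ of $q_0$ and at least one arm. The pairwise disjoint $(n-1)$-cubes in which these arms meet $\partial Q$ are the \emph{doors} of $R$. One door is designated as the \emph{entrance} $E_R$. We fix the coordinates so that $E_R=\{3\}\times[-1,1]^{n-1}$, and call
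\[
[1,\tfrac53]\times\{1\}\times[\tfrac13,1]^{n-2}
\]
the \emph{gate} of $R$.
\end{definition}

See Figure \ref{fig:room}. The gate lies in $\partial R$, is disjoint from the doors, and is a face of a corner of the subcube $q_{e_1+e_2}$. We write $R^\circ$ for the interior of a room and $E^\circ$ for the relative interior of a door.

The construction rests on the following observation, which fails for $n=2$.

\begin{lemma}\label{lemma:sponge}
Let $\cF$ be a connected family of cubes of level $k$, and choose a room in each of them. Then the subcubes not contained in these rooms form a connected family.
\end{lemma}

\begin{proof}
In each cube, $q_v$ is retained whenever $v$ has at least two nonzero entries. Starting from any retained $q_v$, we reach a corner through retained subcubes by changing the zero entries of $v$ to $1$, one at a time. Two corners differing in one entry are both adjacent to the subcube with a zero in that entry, which is retained since $n-1\ge2$. So the retained subcubes of each cube form a connected family. Finally, adjacent cubes have adjacent corners.
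\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=.45]
\fill[black!15] (-1,-1)--(3,-1)--(3,1)--(1,1)--(1,3)--(-1,3)--cycle;
\foreach \s in {-3,-1,1,3}{\draw[black!40] (\s,-3)--(\s,3); \draw[black!40] (-3,\s)--(3,\s);}
\draw[ultra thick] (3,-1)--(3,1);
\draw[ultra thick] (-1,3)--(1,3);
\draw[ultra thick] (1,1)--(1.67,1);
\node at (3.9,0) {\small $E_R$};
\node at (0,3.55) {\scriptsize door};
\node at (1.95,1.5) {\scriptsize gate};
\draw[fill=black!15] (8,-3)--(20,-3)--(17,0)--(11,0)--cycle;
\draw (11.3,0)--(15.3,0)--(14.3,1)--(12.3,1)--cycle;
\draw (15.8,0)--(16.8,0)--(16.55,.25)--(16.05,.25)--cycle;
\draw (12.5,1)--(14.1,1)--(13.7,1.4)--(12.9,1.4)--cycle;
\draw[ultra thick] (8,-3)--(20,-3);
\draw[ultra thick] (11.3,0)--(15.3,0);
\draw[ultra thick] (15.8,0)--(16.8,0);
\end{tikzpicture}
\caption{Schematic sections of a room (left) and of its frustum, carrying the frusta of some descendants (right).}
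\label{fig:room}
\end{figure}

\section{Evolution of the land}\label{sec:evolution}

\subsection{Digging}
On day $k=0,1,2,\ldots$ we choose a room $R_Q$ in every cube $Q\in\cL_k$. The next land $\cL_{k+1}$ consists of the subcubes of these cubes which are not contained in the rooms. Every room will have a \emph{parent}, which is a room or a pond, and is called a \emph{child} of its parent.

To choose the rooms of day $k$, we divide $\cL_k$ into \emph{districts}, each with a \emph{source}.
\begin{itemize}
\item If $k<m$, the only district is $\cL_k$, and its source is the pond $P_k$.
\item If $k\ge m$, each $Q\in\cL_{k-m}$ gives a district $\{q\in\cL_k\colon q\subset Q\}$, whose source is the room $R_Q$.
\end{itemize}
A district has at most $N=3^{nm}\,\#\cL_0$ cubes, and it is connected by repeated use of Lemma \ref{lemma:sponge}. It also contains a cube $q_*$ which has a face $F_*$ in the gate of the source. Indeed, this gate is a face of a cube of $\cL_0$ if $k<m$, and of a cube of $\cL_{k-m+2}$ contained in $Q$ if $k\ge m$. Since corners are never removed, we may pass to corners along the gate until we reach level $k$. The other cube of level $k$ with the face $F_*$ lies in the closure of the source, so it is not in $\cL_k$.

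Choose any spanning tree of the adjacency graph of the district, and root it at $q_*$. For a cube $q$ of the district, let $R_q$ have an arm at each face which $q$ shares with a neighbor in the tree, and in addition at $F_*$ if $q=q_*$. The parent of $R_{q_*}$ is the source, and its entrance is the door in $F_*$. For $q\ne q_*$, let $q'$ be the next cube on the way to the root. The parent of $R_q$ is then $R_{q'}$, and its entrance is the common door of these two rooms.

This completes the construction. We read off three properties.
\begin{enumerate}
\item[(a)] Passing repeatedly from a room of level $k$ to its parent, we arrive at the pond $P_i$ with $i\equiv k\pmod m$. Along the way the level never increases, and each level occurs at most $N$ times.
\item[(b)] The entrance of a room $R$ of level $k$ is the common face of two cubes of level $k+1$, one in $R$ and the other in the closure of its parent.
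\item[(c)] The entrances of the children of a room $R$ are the doors of $R$ other than $E_R$, together with one $(n-1)$-cube in the gate of $R$. A pond has exactly one child, whose entrance lies in the relative interior of the gate.
\end{enumerate}

\subsection{Common boundary}
Define
\[
X=\bigcap_{k\ge0}|\cL_k|\qquad\text{and}\qquad\Omega_i=P_i\cup\bigcup_R\,(R^\circ\cup E_R^\circ),
\]
where $R$ runs over the rooms whose level is congruent to $i$ modulo $m$. We call these the rooms of $\Omega_i$.

\begin{proposition}\label{prop:topology}
The set $X$ is a continuum in $\interior M$. The components of $M\setminus X$ are $\Omega_0,\ldots,\Omega_{m-1}$, and $\partialtop\Omega_i=X$ for each $i$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:sponge}, the sets $|\cL_k|$ form a decreasing sequence of continua in $\interior M$. So $X$ is a continuum.

The points of a cube $Q\in\cL_k$ which lie in none of its retained subcubes are those of $R_Q^\circ$ and of the sets $E^\circ$, where $E$ is a door of $R_Q$. A point of $E^\circ$ lies in just one other cube of level $k$. Either that cube is not in $\cL_k$, or its room also has the door $E$. Moreover, $E$ is the entrance of exactly one room of level $k$. Hence $|\cL_k|\setminus|\cL_{k+1}|$ is the disjoint union of the sets $R^\circ\cup E_R^\circ$ over the rooms $R$ of level $k$. It follows that $M\setminus X$ is the disjoint union of the sets $\Omega_i$.

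By (a) and (b), each $\Omega_i$ is open and connected. So these sets are the components of $M\setminus X$, and $\partialtop\Omega_i\subset X$. Conversely, let $x\in X$. For every $k\equiv i\pmod m$, the point $x$ lies in a cube of $\cL_k$, and the center of that cube is in $\Omega_i$. Thus $x\in\partialtop\Omega_i$.
\end{proof}

\section{Flattening by frusta}\label{sec:frusta}

The goal of this section is the following statement.

\begin{proposition}\label{prop:flatten}
For each $i$ there is an $L(n)$-controlled homeomorphism $\Omega_i\to P_i$. In the setting of Theorem \ref{thm:manifold}, it fixes $\Sigma_i$ pointwise.
\end{proposition}

\subsection{A single room}
We use the following classical fact; see Palais \cite{Palais} or Hirsch \cite[Chapter 8, Theorem 3.1]{Hirsch}.

\begin{disctheorem}
Let $\alpha$ and $\beta$ be orientation-preserving smooth embeddings of the closed $d$-ball into a connected oriented $d$-manifold $W$ without boundary. Then $h\circ\alpha=\beta$ for an orientation-preserving diffeomorphism $h$ of $W$ which is the identity outside a compact set.
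\end{disctheorem}

For $W=\bS^d$ with $d\ge2$, the same holds for two finite families $(\alpha_j)$ and $(\beta_j)$ of such embeddings, each family having pairwise disjoint images. Indeed, we may match the discs one at a time, working in the complement of the discs already matched, which is connected.

Consider the frustum
\[
\Pi=\{(y,t)\in\R^{n-1}\times[0,1]\colon|y|_\infty\le2-t\},
\]
with \emph{base} $[-2,2]^{n-1}\times\{0\}$ and \emph{top} $[-1,1]^{n-1}\times\{1\}$.

\begin{lemma}\label{lemma:model}
For every room $R$ there is an $L(n)$-quasisimilar homeomorphism $\phi_R\colon R\to\Pi$ which is a similarity on each door and on the gate. It maps the entrance onto the base, and the other doors and the gate into the top.
\end{lemma}

\begin{proof}
In the coordinates $[-3,3]^n$ there are only $2^{2n-1}$ rooms. It therefore suffices to find a bilipschitz map for each of them.

For this proof, translate $\Pi$ so that the origin is an interior point. Each of the sets $H=R$ and $H=\Pi$ is then a finite union of convex polytopes having the origin in their interiors. The gauge $g(x)=\inf\{s>0\colon x\in sH\}$ is the minimum of the gauges of these polytopes, so it is Lipschitz and comparable to $|x|$. Hence $\rho_H(x)=g(x)x/|x|$ is a bilipschitz map of $H$ onto the closed unit ball, with inverse $x\mapsto|x|x/g(x)$. On $\partial H$ it agrees with $\pi(x)=x/|x|$.

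Let $F_1=E_R,F_2,\ldots,F_p$ be the doors and the gate of $R$. Let $F_1'$ be the base of $\Pi$, and let $F_2',\ldots,F_p'$ be disjoint $(n-1)$-cubes in the top. The hyperplanes spanned by all these cubes miss the origin, so $\pi$ embeds each of them smoothly in $\bS^{n-1}$. Let $\sigma_j$ be a similarity between the corresponding hyperplanes with $\sigma_j(F_j)=F_j'$. After composing $\sigma_j$ with a reflection of $F_j$ if necessary, $\pi$ and $\pi\circ\sigma_j$ induce the same orientation on the hyperplane of $F_j$.

Since $\pi$ is injective on $\partial R$ and on $\partial\Pi$, the sets $\pi(F_j)$ are pairwise disjoint, and so are the sets $\pi(\sigma_jF_j)$. This persists when each $F_j$ is enlarged slightly, within its hyperplane, to a smooth closed disc. As $n-1\ge2$, the disc theorem gives a diffeomorphism $h$ of $\bS^{n-1}$ with $h\circ\pi=\pi\circ\sigma_j$ on $F_j$ for all $j$. Its radial extension $x\mapsto|x|h(x/|x|)$, again denoted by $h$, is bilipschitz. The map $\phi_R=\rho_\Pi^{-1}\circ h\circ\rho_R$ is bilipschitz and equals $\sigma_j$ on $F_j$.
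\end{proof}

\subsection{Stacking}

\begin{proof}[Proof of Proposition \ref{prop:flatten}]
Identify the gate of $P_i$ with $[0,1]^{n-1}\times\{1\}$, so that the part of $\overline{Y_i}\times\R$ above and below the gate lies in $\R^{n-1}\times\R$. Every similarity between two horizontal $(n-1)$-cubes extends uniquely to a similarity of $\R^{n-1}\times\R$ which preserves the upward direction.

We define maps $f_R$ on the rooms of $\Omega_i$, starting from the identity $f_{P_i}$ of $\overline{P_i}$. Let $R'$ be the parent of $R$, and suppose that $f_{R'}$ maps $E_R$ by a similarity onto a horizontal cube. Then $f_{R'}\circ\phi_R^{-1}$ is a similarity on the base of $\Pi$. Let $S_R$ be its extension as above, and put
\[
f_R=S_R\circ\phi_R.
\]
This map is $L(n)$-quasisimilar and agrees with $f_{R'}$ on $E_R$. By (c) and Lemma \ref{lemma:model}, it takes the entrances of the children of $R$, by similarities, onto pairwise disjoint cubes in the top of the frustum $S_R(\Pi)$. So the recursion continues. Define $f$ on $\Omega_i$ to be the identity on $P_i$ and $f_R$ on $R^\circ\cup E_R^\circ$.

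We determine the image of $f$. Let $A_R\times\{t_R\}$ be the base of $S_R(\Pi)$, let $A_R'\times\{t_R+r_R\}$ be its top, and set
\[
u_R(y)=\min\{r_R,\dist(y,\R^{n-1}\setminus A_R)\}.
\]
Then
\begin{equation}\label{eq:image}
f(R^\circ\cup E_R^\circ)=\{(y,t)\colon t_R\le t<t_R+u_R(y)\}.
\end{equation}
The cubes $A_{\widetilde R}$ of the children $\widetilde R$ of $R$ are pairwise disjoint and lie in $A_R'$, where $u_R=r_R$. This has two consequences.

First, the sets $A_R\setminus A_R'$ are pairwise disjoint. The function $u_R$ is $1$-Lipschitz, and its gradient vanishes almost everywhere outside $A_R\setminus A_R'$. So every finite sum of distinct functions $u_R$ is $1$-Lipschitz and vanishes outside $(0,1)^{n-1}$. The same then holds for
\[
u=\sum_Ru_R.
\]
In particular $0\le u\le1$, and $u$ extends by zero to a $1$-Lipschitz function on $Y_i$.

Second, for fixed $y$, the rooms with $u_R(y)>0$ form an empty, finite or infinite sequence $R_1,R_2,\ldots$, in which $R_1$ is the child of $P_i$ and $R_{j+1}$ is a child of $R_j$. We have $t_{R_1}=1$ and $t_{R_{j+1}}=t_{R_j}+u_{R_j}(y)$. Thus the sets \eqref{eq:image} meet the vertical line over $y$ in consecutive half-open intervals with union $[1,1+u(y))$. Therefore $f$ is a bijection of $\Omega_i$ onto
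\[
U=P_i\cup\{(y,t)\in Y_i\times\R\colon1\le t<1+u(y)\}.
\]

The map $f$ is $L(n)$-quasisimilar on each $R^\circ$ and is the identity on $P_i$, and these open sets have full measure in $\Omega_i$. By (b), a small ball around a point of $E_R^\circ$ consists of two half-balls, on which $f$ equals $f_R$ and $f_{R'}$, respectively. Likewise, a small ball around the image point consists of an upper and a lower half-ball, on which $f^{-1}$ equals $f_R^{-1}$ and $f_{R'}^{-1}$. Hence $f$ and $f^{-1}$ are locally Lipschitz, and $f$ is $L(n)$-controlled.

Finally, $(y,t)\mapsto(y,t/(1+u(y)))$ maps $U$ onto $P_i$, is bilipschitz in the product metric with an absolute constant, and fixes the points with $t=0$. Its composition with $f$ is the required map.
\end{proof}

\section{Lakes of Wada}\label{sec:Wada}

\subsection{John property}

\begin{proposition}\label{prop:John}
Each $\Omega_i$ is a John domain in $M$.
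\end{proposition}

\begin{proof}
Write $\delta(x)=\dist(x,M\setminus\Omega_i)$ and $c=3\sqrt n$. Let $z$ be a point of a room of $\Omega_i$, or of $\overline{P_i}$. In a room or a cubical pond, the \emph{inward segment} of $z$ is the segment from $z$ to the center. In a collar, it is the vertical segment from $z$ to $\Sigma_i$. We claim that
\begin{equation}\label{eq:cone}
|x-z|\le c\,\delta(x)\quad\text{for all $x$ on the inward segment of $z$.}
\end{equation}
In the coordinates of a room $R$, the point $z$ and the cube $[-1,1]^n$ lie in a convex subset of $R$. So for $x=(1-s)z$, $0\le s\le1$, the open ball $B(x,s)$ lies in $R^\circ$, while $|x-z|\le cs$. The same argument applies to a cubical pond. In a collar, the claim follows from $\delta(y,t)\ge1-t$.

Given $a\in\Omega_i$, define a path $\gamma_a$ as follows. Begin with the inward segment of $a$ in a room of $\Omega_i$, or in the pond, containing $a$. On reaching the center of a room $R$, go straight to the center $p_R$ of $E_R$, and then follow the inward segment of $p_R$ in the parent of $R$. By (a), the path ends in $P_i$ after finitely many steps.

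The path has length at most $\sqrt n\,3^{-j}$ in a room of level $j$. If it passes through $p=p_R$, where $R$ has level $k$, then $\delta(p)\ge3^{-k}/6$ by (b). Hence, by (a),
\begin{equation}\label{eq:length}
\ell(\gamma_a(a,p))\le N\sqrt n\sum_{j\ge k}3^{-j}=\tfrac12cN3^{-k}\le3cN\,\delta(p).
\end{equation}
A point $x\in\gamma_a$ beyond the first segment lies on one of the two inward segments of such a point $p$. By \eqref{eq:cone}, $\delta(p)\le\delta(x)+|x-p|\le(1+c)\delta(x)$, and so
\begin{equation}\label{eq:carrot}
\ell(\gamma_a(a,x))\le\ell(\gamma_a(a,p))+|x-p|\le\bigl(3cN(1+c)+c\bigr)\,\delta(x).
\end{equation}
On the first segment, the same upper bound for $\ell(\gamma_a(a,x))$ follows directly from \eqref{eq:cone}. In particular, $\gamma_a\subset\Omega_i$. By \eqref{eq:length}, we also have $\ell(\gamma_a)\le c(N+1)$.

Let $a,b\in\Omega_i$. If $P_i$ is a cube, then $\gamma_a$ and $\gamma_b$ both end at its center, and together they form a path satisfying \eqref{eq:John}. If $P_i$ is a collar, join their endpoints by a shortest path in $\Sigma_i$. On this middle part $\delta\ge1$, and the length of the whole path is bounded independently of $a$ and $b$. Together with \eqref{eq:carrot}, this gives \eqref{eq:John}.
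\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Proposition \ref{prop:topology} gives the continuum $X$ and the components $\Omega_i$ with $\partialtop\Omega_i=X$. They are disjoint and $\Sigma_i\subset P_i\subset\Omega_i$, so $\Omega_i\cap\partial M=\Sigma_i$. They are John domains by Proposition \ref{prop:John}.

In the Riemannian metrics, the homeomorphism $\Omega_i\to\Sigma_i\times[0,1)$ of Proposition \ref{prop:flatten} is $L(n,M)$-controlled. Since it fixes $\Sigma_i$, it extends by the identity to a controlled homeomorphism between the open manifolds obtained by attaching an exterior collar $\Sigma_i\times(-1,0]$ to both sides. It is therefore $\sK(n,M)$-quasiconformal, and it preserves orientation if $M$ is oriented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Propositions \ref{prop:topology} and \ref{prop:John}, $X$ is a Wada continuum in the cubical sphere $M$, and its $m$ lakes are John domains. By Proposition \ref{prop:flatten}, each lake admits an $L(n)$-controlled homeomorphism onto an open unit cube. The radial maps from this cube onto the unit ball and from $M$ onto $\bS^n$ are quasisimilar with constants depending only on $n$. Hence the image of $X$ in $\bS^n$ has the required properties, with $\sK=\sK(n)$.
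\end{proof}

\end{document}
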